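\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PX}{\mathbb{P}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DPX}{\mathscr{D}(\PX)}
\newcommand{\GDPX}{G_{\DPX}}
\newcommand{\FPX}{\mathcal{F}(\PX)}
\newcommand{\SPX}{\mathcal{S}(\PX)}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\spn}{span}

\title{A short proof of the characterization of\\
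partially linear structural equation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which partially linear additive structural equation models with
Gaussian noise (PLSEMs) generate a given distribution. Rothenh\"ausler, Ernest
and B\"uhlmann showed that the standardized residual maps of any two such models
differ by a constant rotation, and they determined all possible causal
orderings. We give a short proof of both results. It compares the two maps at
the mode of the density and along the coordinate lines through it, and it needs
no induction over the variables. The step that produces the rotation does not
use the causal ordering at all. The graphical and transformational
characterizations under faithfulness follow.

A separate argument shows that no further models appear if the competing model
may have arbitrary noise distributions and non-additive regression functions.
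\end{abstract}

\section{Introduction}\label{sec:intro}

What observational data can reveal about a causal model depends on which other
models of the same kind generate the same distribution. For structural equation
models (SEMs) with additive Gaussian noise, this is governed by the shape of the
edge functions. A linear model can be rewritten in every ordering of the
variables, whereas a model with only nonlinear edges determines its
graph~\cite{hoyer,peters}.

Rothenh\"ausler, Ernest and B\"uhlmann~\cite{reb} settled the intermediate case
of additive models with both kinds of edges. Their main theorem says that all
such models for a given distribution are rotations of each other, and it
identifies the rotations and causal orderings that occur. Their description of
the equivalence class and their estimation procedures rest on this theorem. The
purpose of the present paper is to give it a simpler proof.

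Section~\ref{ssec:problem} sets up the problem, Section~\ref{ssec:related}
discusses earlier work, and Section~\ref{ssec:contrib} says what is new here.

\subsection{Problem description and notation}\label{ssec:problem}

Let $X=(X_1,\dots,X_p)$ have distribution $\PX$, and let $D$ be a directed
acyclic graph (DAG) on $\{1,\dots,p\}$ with parent sets $\pa_D(j)$. A
\emph{causal ordering} of $D$ is a permutation $\sigma$ that increases along
edges: $i\to j$ implies $\sigma(i)<\sigma(j)$. We call $i\to j$ \emph{covered}
when $\pa_D(j)=\pa_D(i)\cup\{i\}$. The \emph{skeleton} of $D$ is its underlying
undirected graph, and a \emph{$v$-structure} is a configuration
$i\to k\leftarrow j$ with $i,j$ non-adjacent. The distribution $\PX$ is
\emph{Markov} to $D$ if every $d$-separation in $D$ is a conditional
independence of $\PX$, and \emph{faithful} to $D$ if the converse holds. DAGs
with the same $d$-separations are \emph{Markov equivalent}.

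We write $e_1,\dots,e_p$ for the standard basis of $\R^p$, and
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and
norm. The Jacobian $\D F$ of a $C^1$ map $F:\R^p\to\R^p$ has columns
$\partial_1F,\dots,\partial_pF$. We call $F$
\begin{itemize}
\item \emph{additive} if $F(x)=\sum_i a_i(x_i)$ for some $a_i:\R\to\R^p$, so
that the column $\partial_iF$ depends on $x_i$ only;
\item \emph{$\sigma$-triangular} if $\partial_iF_j\equiv0$ whenever
$\sigma(j)<\sigma(i)$, and each $\partial_iF_i$ is a positive constant.
\end{itemize}
A $\sigma$-triangular map has constant positive Jacobian determinant. It is a
bijection of $\R^p$, because $F(x)=z$ can be solved one coordinate at a time.

\subsubsection{Model class: PLSEMs}

As in~\cite{reb}, a \emph{PLSEM} with DAG $D$ is a system
\begin{equation}\label{eq:plsem}
X_j=\mu_j+\sum_{i\in\pa_D(j)}f_{j,i}(X_i)+\eps_j,\qquad j=1,\dots,p.
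\end{equation}
Here the $\eps_j\sim\mathcal N(0,s_j^2)$ are independent with $s_j>0$, and each
$f_{j,i}\in C^2(\R)$ satisfies $f_{j,i}\not\equiv0$ and $\EE[f_{j,i}(X_i)]=0$.
In particular, no $f_{j,i}$ is constant. The \emph{PLSEM-function} of the model
is its standardized residual map,
\begin{equation}\label{eq:F}
F_j(x)=\frac1{s_j}\Big(x_j-\mu_j-\sum_{i\in\pa_D(j)}f_{j,i}(x_i)\Big).
\end{equation}
This map is additive, it is $\sigma$-triangular for each causal ordering
$\sigma$ of $D$, and $F(X)\sim\mathcal N(0,\Id)$. Hence $\PX$ has a positive
continuous density. The pair $(\PX,D)$ determines the PLSEM, through the
conditional mean and variance of each $X_j$ given its parents. We call the edge
$i\to j$ \emph{linear in $D$} if $f_{j,i}''\equiv0$, and \emph{nonlinear}
otherwise.

\begin{rem}\label{rem:rotate}
Let $F$ be as in~\eqref{eq:F} and let $O$ be an orthogonal matrix. If $OF$ is
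$\sigma$-triangular, then it is the PLSEM-function of a model that generates
$\PX$ and has causal ordering $\sigma$. Indeed, $OF(X)\sim\mathcal N(0,\Id)$,
and $OF$ has the form~\eqref{eq:F} with edge functions that are linear
combinations of $1$, $x_i$ and the $f_{k,i}(x_i)$. These functions are $C^2$
and integrable under $\PX$. We center them and omit those that then vanish.
\end{rem}

\subsubsection{Main task: describing the PLSEMs that generate $\PX$}

Throughout, $\PX$ is generated by a PLSEM. Among all PLSEMs that generate $\PX$,
let
\begin{itemize}
\item $\FPX$ be the set of their PLSEM-functions,
\item $\SPX$ be the set of causal orderings of their DAGs,
\item $\DPX$ be the set of those of their DAGs to which $\PX$ is faithful.
\end{itemize}
The task is to describe these three sets, starting from a single model.

\subsection{Related work}\label{ssec:related}

We first record the graphical results that we use. We then turn to nonlinear
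models and to the existing proof for PLSEMs. A recent survey of the field
is~\cite{ni}.

\subsubsection{Identifiability of general SEMs}\label{ssec:graphfacts}

The distribution of an SEM with independent noise variables is Markov to its
DAG~\cite[Theorem~1.4.1]{pearl}. The members of $\DPX$ are therefore Markov
equivalent. The following facts enter only the results of
Section~\ref{ssec:faith}.
\begin{itemize}
\item[(G1)] Two DAGs are Markov equivalent exactly when their skeletons and
$v$-structures agree~\cite{verma}.
\item[(G2)] Reversing a covered edge of a DAG yields a Markov equivalent
DAG~\cite[Lemma~1]{chickering}.
\item[(G3)] A DAG can be turned into any Markov equivalent DAG by successive
reversals of covered edges, with no edge reversed
twice~\cite[Theorem~2]{chickering}.
\end{itemize}

\subsubsection{Special case: nonlinear SEMs with Gaussian noise}

Hoyer et al.~\cite{hoyer} obtain bivariate identifiability by differentiating
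the log-density, and Peters et al.~\cite{peters} extend this to many variables.
Rolland et al.~\cite[Lemma~1]{rolland} recognize a node without children by a
constant diagonal entry in the Hessian of the log-density, and remove such nodes
one by one. These results concern models whose graph is identifiable, and they
do not describe the ambiguity left by linear edges. The vanishing mixed
derivatives of additive maps are also used in~\cite{lachapelle}, there to
identify latent variables.

\subsubsection{The existing proof for PLSEMs}

The only proof of the main theorem that we know of is the original one, in the
supplement to~\cite{reb}. It recovers the components of a second PLSEM-function
from last to first, by an induction that carries five assertions at once. Each
step calls on a lemma about a functional equation, whose proof has five parts.
The converse uses a second induction to show that certain projections are
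constant. Some of this work is needed because the second model is allowed
non-Gaussian noise. Restricting it to Gaussian noise shortens the lemma, but
leaves both inductions in place.

\subsection{Our contribution}\label{ssec:contrib}

We prove the four characterizations of~\cite{reb} under their original
assumptions and with their original numbering:
\begin{itemize}
\item[(A)] the graphical representation of $\DPX$ (Theorem~\ref{thm:pdag});
\item[(B)] the transformational characterization of $\DPX$
(Theorem~\ref{thm:trafo});
\item[(C)] the functional characterization, with explicit rotations
(Theorem~\ref{thm:func});
\item[(D)] the characterization of causal orderings (Theorem~\ref{thm:order}).
\end{itemize}
Parts (C) and (D) form the main theorem, and the simplification lies there.
Their complete proof is in Sections~\ref{app:func} and~\ref{app:order}. The
first induction and its lemma are replaced by one observation. After two
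PLSEM-functions have been aligned at the mode, the difference of their $i$th
Jacobian columns lies in a hyperplane and is also orthogonal to it. The second
induction is replaced by Gram--Schmidt orthogonalization at a single point.
Theorem~\ref{thm:noise} then covers non-Gaussian competing models, and it does
so without requiring their regression functions to be additive.

From~\cite{reb} we take the use of PLSEM-functions and their mixed derivatives,
the identity $\|F\|=\|G\|$, the formula for the rotations and the two forms of
the ordering criterion. The deduction of (A) and (B) from (D) also
follows~\cite{reb}, and is included in condensed form for completeness.

\section{Characterization of PLSEMs}\label{sec:char}

Section~\ref{ssec:faith} states the results that assume faithfulness. They are
consequences of the general results in Section~\ref{ssec:general}. All proofs
are in the appendix.

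\subsection{Characterizations under faithfulness}\label{ssec:faith}

In this subsection we assume that $\DPX$ is nonempty.

\subsubsection{Graphical representation}

Let $\GDPX$ be the partially directed graph on the common skeleton of $\DPX$ in
which an edge is directed exactly when all members of $\DPX$ orient it in that
way. A \emph{consistent DAG extension} of $\GDPX$ is a DAG obtained by orienting
the remaining edges without creating a new $v$-structure.

\begin{thm}\label{thm:pdag}
A DAG belongs to $\DPX$ if and only if it is a consistent DAG extension of
$\GDPX$.
\end{thm}

\subsubsection{Transformational characterization}

The class $\DPX$ can also be explored by local moves.

\begin{thm}\label{thm:trafo}
Let $D\in\DPX$.
\begin{itemize}
\item[(a)] Let $i\to j$ be covered in $D$. If it is linear in $D$, its reversal
yields a member of $\DPX$. If it is nonlinear in $D$, every member of $\DPX$
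contains $i\to j$.
\item[(b)] Every member of $\DPX$ is reached from $D$ by successive reversals of
covered linear edges, with no edge reversed twice.
\end{itemize}
\end{thm}

Both theorems are proved in Section~\ref{app:graph}.

\subsection{General characterizations without faithfulness}\label{ssec:general}

Fix any $F\in\FPX$.

\subsubsection{Functional characterization}

For a permutation $\sigma$, let $\Pi_i^\sigma(x)$ be the orthogonal projection
onto $\spn\{\partial_kF(x):\sigma(k)>\sigma(i)\}$, and put
\[
u_i^\sigma(x)=\big(\Id-\Pi_i^\sigma(x)\big)\,\partial_iF(x).
\]
These are the Gram--Schmidt vectors of the columns of the invertible matrix
$\D F(x)$, taken from last to first in the ordering $\sigma$. Let $O_\sigma(x)$
be the orthogonal matrix whose $i$th row is $u_i^\sigma(x)/\|u_i^\sigma(x)\|$.
(In~\cite{reb} the same rows are listed by causal position instead of by
variable.)

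\begin{thm}[Functional characterization]\label{thm:func}
If $\sigma\in\SPX$, then $\Pi_i^\sigma$, $u_i^\sigma$ and $O_\sigma$ do not
depend on $x$, and $O_\sigma F$ is the only member of $\FPX$ with causal
ordering $\sigma$. Consequently,
\[
\FPX=\{O_\sigma F:\sigma\in\SPX\}.
\]
\end{thm}

The proof is in Section~\ref{app:func}.

\subsubsection{Characterization via causal orderings}

It remains to say which permutations occur. Define
\[
\V=\big\{(i,j):e_j^\top(\D F)^{-1}\partial_i^2F\not\equiv0\big\}.
\]

\begin{thm}[Causal orderings]\label{thm:order}
For a permutation $\sigma$, the following are equivalent:
\begin{itemize}
\item[(i)] $\sigma\in\SPX$;
\item[(ii)] $(\Id-\Pi_i^\sigma)\,\partial_i^2F\equiv0$ for all $i$;
\item[(iii)] $\sigma(i)<\sigma(j)$ for all $(i,j)\in\V$.
\end{itemize}
\end{thm}

The proof is in Section~\ref{app:order}.

\begin{example}
The model in~\cite[Figure~4]{reb} has
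$F(x)=(x_1,\ x_2-x_1-x_1^2,\ x_3-x_2+x_1^2)^\top$. Here
$\partial_1^2F=-2\,\partial_2F$ and $\partial_2^2F=\partial_3^2F=0$, so
$\V=\{(1,2)\}$. The variables may thus be put in the order $3,1,2$, which gives
\[
O_\sigma=\begin{pmatrix}
2/\sqrt6&-1/\sqrt6&-1/\sqrt6\\
0&1/\sqrt2&-1/\sqrt2\\
1/\sqrt3&1/\sqrt3&1/\sqrt3
\end{pmatrix},\qquad
O_\sigma F(x)=\begin{pmatrix}
(3x_1-x_3)/\sqrt6\\
(2x_2-x_1-2x_1^2-x_3)/\sqrt2\\
x_3/\sqrt3
\end{pmatrix}.
\]
\end{example}

\subsubsection{Intuition on the proof}

For $F,G\in\FPX$, comparing densities gives $\|F\|=\|G\|$, as noted
in~\cite[Section~2.2.3]{reb}. This alone does not make $G\circ F^{-1}$ linear.
For instance, turning each circle about the origin in the plane by an angle that
depends on its radius preserves norm, area and the standard Gaussian
distribution~\cite[Appendix~B]{czyz}. However, $F$ and $G$ both vanish at the
mode of $\PX$, so their Jacobians at that point do differ by a rotation. We may
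then suppose that these two Jacobians are equal.

Now leave the mode along a coordinate line. By additivity, only one column of
each Jacobian changes. The log-density prescribes the inner products of this
column with the other $p-1$ columns, and the constant determinant prescribes its
remaining component. Hence the column is the same for $F$ and $G$.

\section{Model misspecification}\label{sec:misspec}

The robustness analysis of~\cite{reb} relies on a stronger form of the main
theorem, the lemma entitled ``Functional characterization'' in their supplement.
There $\PX$ still comes from a PLSEM, but the competing model~\eqref{eq:plsem}
may have non-Gaussian noise with positive density and finite variance. Together
with Theorems~\ref{thm:func} and~\ref{thm:order}, the next result contains that
lemma.

\begin{thm}\label{thm:noise}
Let $F\in\FPX$. Suppose that $\PX$ is also generated by
\begin{equation}\label{eq:anm}
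X_j=g_j(X_{\pa_{D'}(j)})+\eta_j,\qquad j=1,\dots,p,
\end{equation}
where $D'$ is a DAG with causal ordering $\sigma$, the $g_j$ are $C^1$, and the
$\eta_j$ are independent with arbitrary distributions. Then $\sigma\in\SPX$,
each $\eta_j$ is a nondegenerate Gaussian, and
\[
\frac{x_j-g_j(x_{\pa_{D'}(j)})-\EE[\eta_j]}{\sqrt{\operatorname{Var}(\eta_j)}}
=(O_\sigma F)_j(x)\qquad\text{for all $x$ and $j$.}
\]
\end{thm}

The proof is in Section~\ref{app:noise}. No result of Section~\ref{sec:char}
depends on it.

\section{Conclusion}

PLSEMs with the same distribution are rotations of each other because their
residual maps are additive bijections with constant Jacobian determinant. The
causal ordering is needed only afterwards, to select the rotations that give a
triangular map. Separating these two steps reduces the main theorem
of~\cite{reb} to a change of variables and elementary linear algebra. We have
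not revisited the estimation theory of~\cite{reb} or their further consequences
of the main theorem.

\appendix
\section{Appendix}

The proofs follow the order of the statements. Logically, Section~\ref{app:func}
comes first and Section~\ref{app:order} second:
\[
\text{Lemma~\ref{lem:rigid}}\ \Longrightarrow\
\text{Theorem~\ref{thm:func}}\ \Longrightarrow\
\text{Theorem~\ref{thm:order}}\ \Longrightarrow\
\begin{cases}
\text{Theorems~\ref{thm:pdag} and~\ref{thm:trafo}},\\
\text{Theorem~\ref{thm:noise} (with Lemma~\ref{lem:sink}).}
\end{cases}
\]

\subsection{Proof of the graphical and transformational characterizations
(Theorems~\ref{thm:pdag} and~\ref{thm:trafo})}\label{app:graph}

\begin{proof}[Proof of Theorem~\ref{thm:trafo}(a)]
Let $F$ belong to the PLSEM with DAG $D$. Since $i\to j$ is covered, $D$ has a
causal ordering that lists the proper ancestors of $i$, then $i$, then $j$, then
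the other nodes. Relabel so that this ordering is the identity, with $j=i+1$.
The matrix $\D F$ is lower triangular and the first $i$ entries of
$\partial_i^2F$ vanish. Forward substitution gives
\[
e_j^\top(\D F)^{-1}\partial_i^2F=s_j\,\partial_i^2F_j=-f_{j,i}''.
\]
So $(i,j)\in\V$ exactly when the edge is nonlinear. In that case, by
Theorem~\ref{thm:order}, $i$ precedes $j$ in every ordering in $\SPX$. The
members of $\DPX$ share their skeleton, so they all contain $i\to j$.

Suppose that the edge is linear, and let $D'$ be the result of reversing it. By
(G2), $\PX$ is Markov and faithful to $D'$. The transposition $\tau$ of $i$ and
$j$ is a causal ordering of $D'$, and it changes the relative order of no other
pair. As $(i,j)\notin\V$, Theorem~\ref{thm:order} yields a PLSEM for $\PX$ whose
DAG $\tilde D$ has causal ordering $\tau$.

We check that $\tilde D=D'$. Let $k$ precede $l$ in $\tau$, and let $B$ consist
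of the other predecessors of $l$. In both graphs, $k\to l$ is absent if and only
if $X_l$ and $X_k$ are independent given $X_B$. Indeed, absence implies
independence by the Markov property. For $D'$ the converse is faithfulness. If
$k\to l$ in $\tilde D$, then $\EE[X_l\mid X_k,X_B]$ is a nonconstant continuous
function of $X_k$ plus a function of $X_B$. Since the density is positive, this
is not almost surely a function of $X_B$, and independence fails. Hence
$D'=\tilde D\in\DPX$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:pdag} and~\ref{thm:trafo}(b)]
Fix $D\in\DPX$. By (G1), each member of $\DPX$ is a consistent DAG extension of
$\GDPX$, and each consistent DAG extension $D'$ is Markov equivalent to $D$.
Join $D$ to $D'$ as in (G3). An edge reversed on the way has opposite
orientations in $D$ and $D'$, so it is undirected in $\GDPX$. If the DAG before
this reversal lies in $\DPX$, part~(a) therefore shows that the edge is linear
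and that the next DAG lies in $\DPX$. Thus all reversed edges are linear and
$D'\in\DPX$.
\end{proof}

\subsection{Proof of the functional characterization
(Theorem~\ref{thm:func})}\label{app:func}

\begin{lemm}\label{lem:rigid}
Let $F,G$ be additive $C^1$ bijections of $\R^p$ with constant nonzero Jacobian
determinants. If $F(X)$ and $G(X)$ are both $\mathcal N(0,\Id)$, then $G=OF$ for
a constant orthogonal matrix $O$.
\end{lemm}

\begin{proof}
\emph{Alignment at the mode.} By a change of variables, $X$ has the continuous
density
\[
(2\pi)^{-p/2}\,|\det\D F|\,e^{-\|F(x)\|^2/2}
=(2\pi)^{-p/2}\,|\det\D G|\,e^{-\|G(x)\|^2/2}.
\]
Comparing maxima gives $|\det\D F|=|\det\D G|$, and hence $\|F\|=\|G\|$
everywhere. In particular, $F$ and $G$ vanish at the same point $m$. Divide
$\|F(m+tv)\|=\|G(m+tv)\|$ by $|t|$ and let $t\to0$, to get
$\|\D F(m)v\|=\|\D G(m)v\|$ for all $v$. So $O=\D G(m)\,\D F(m)^{-1}$ is
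orthogonal. The map $H=OF$ is additive and satisfies
\[
\|H\|\equiv\|G\|,\qquad \D H(m)=\D G(m),\qquad \det\D H\equiv\det\D G,
\]
the last because both determinants are constant. Let $v_1,\dots,v_p$ be the
columns of $\D G(m)$. They form a basis of $\R^p$.

\emph{Comparison along a coordinate line.} Fix $i$ and a point $x=m+te_i$, and
put $w=\partial_iG(x)-\partial_iH(x)$. By additivity,
$\partial_kG(x)=\partial_kH(x)=v_k$ for $k\ne i$. Additivity also gives
\[
\partial_k\partial_i\tfrac12\|G\|^2=\partial_k\langle G,\partial_iG\rangle
=\langle\partial_kG,\partial_iG\rangle\qquad(k\ne i),
\]
and likewise for $H$. As $\|G\|^2\equiv\|H\|^2$, we obtain
\[
\langle v_k,w\rangle=0\qquad\text{for all }k\ne i.
\]
On the other hand, the determinant is linear in its $i$th column, so
\[
\det(v_1,\dots,v_{i-1},w,v_{i+1},\dots,v_p)=\det\D G(x)-\det\D H(x)=0.
\]
Thus $w$ lies in $\spn\{v_k:k\ne i\}$ and is orthogonal to it, which forces
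$w=0$. Since $\partial_iG-\partial_iH$ depends on $x_i$ only, and $i$ and $t$
were arbitrary, $\D G\equiv\D H$. With $G(m)=H(m)=0$ this gives $G=H=OF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:func}]
Let $G\in\FPX$ have causal ordering $\sigma$, and relabel so that $\sigma=\id$.
By Lemma~\ref{lem:rigid}, $F=O^\top G$ for a constant orthogonal matrix $O$,
whose rows we denote by $o_1,\dots,o_p$. Since $G$ is $\id$-triangular,
\[
\partial_iF=c_i\,o_i+\sum_{j>i}(\partial_iG_j)\,o_j
\]
with constants $c_i=\partial_iG_i>0$. Hence
$\spn\{\partial_kF(x):k>i\}=\spn\{o_k:k>i\}$ for every $x$. It follows that
$\Pi_i^\sigma$ is constant, $u_i^\sigma\equiv c_io_i$ and $O_\sigma\equiv O$. So
$G=O_\sigma F$.
\end{proof}

\subsection{Proof of the characterization via causal orderings
(Theorem~\ref{thm:order})}\label{app:order}

\begin{proof}
Relabel so that $\sigma=\id$, and drop the superscript $\sigma$.

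(ii)$\Leftrightarrow$(iii). The number $e_j^\top(\D F)^{-1}\partial_i^2F$ is the
$j$th coordinate of $\partial_i^2F$ in the basis
$\partial_1F,\dots,\partial_pF$. Both conditions say that it vanishes
identically whenever $j\le i$.

(i)$\Rightarrow$(ii). By Theorem~\ref{thm:func}, $\Pi_i$ and
$u_i=(\Id-\Pi_i)\partial_iF$ are constant. Differentiate $u_i$ with respect to
$x_i$.

(ii)$\Rightarrow$(i). Put $G=O_\sigma(0)F$, so that
$G_j=\langle u_j(0),F\rangle/\|u_j(0)\|$. By construction, $\partial_iG_j(0)=0$
for $j<i$, and $\partial_iG_i(0)=\|u_i(0)\|>0$. At the point $te_i$ the columns
$\partial_kF$ with $k>i$ are the same as at $0$. So (ii) gives
\[
\partial_i^2F(te_i)\in\spn\{\partial_kF(0):k>i\}\qquad\text{for all }t\in\R.
\]
This space is orthogonal to $u_j(0)$ for every $j\le i$. For such $j$ the
function $\partial_iG_j$, which depends on $x_i$ only, therefore has derivative
zero and equals its value at $0$. Thus $G$ is $\sigma$-triangular, and
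$\sigma\in\SPX$ by Remark~\ref{rem:rotate}.
\end{proof}

\subsection{Proof for model misspecification
(Theorem~\ref{thm:noise})}\label{app:noise}

The next lemma compares two derivatives of a location family, as is done
in~\cite{hoyer} and in the functional equation lemma of~\cite{reb}. We apply
this comparison only to the last child of a node, a choice that also appears
in~\cite[Lemma~1]{rolland}. Write $x_{-l}$ for $x$ without its $l$th coordinate.

\begin{lemm}\label{lem:sink}
Let $F\in\FPX$ and $X\sim\PX$. If $X_l-g(X_{-l})$ is independent of $X_{-l}$ for
some $C^1$ function $g$, then $\partial_l^2F\equiv0$.
\end{lemm}

\begin{proof}
Relabel so that $F$ is $\id$-triangular. The pair $(X_{-l},X_l-g(X_{-l}))$ has a
positive continuous density $q$, obtained from that of $X$ by a shift in $x_l$.
Independence gives $q(y,z)q(y',z')=q(y,z')q(y',z)$ almost everywhere, and hence
everywhere. Fixing $(y',z')$ and taking logarithms, we find functions
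$\phi,\psi$ with $\frac12\|F(x)\|^2=\phi(x_{-l})+\psi(x_l-g(x_{-l}))$. Holding
$x_{-l}$ fixed shows that $\psi$ is $C^2$ and that
\begin{equation}\label{eq:score}
\langle F,\partial_lF\rangle=\psi'\big(x_l-g(x_{-l})\big).
\end{equation}

Let $k\ge l$ be the largest index with $\partial_lF_k\not\equiv0$. If $k=l$,
then $\partial_lF$ is constant and we are done. Otherwise, freeze all
coordinates except $t=x_l$ and $r=x_k$, and regard $g$ as a function of $r$.
Only $F_l,\dots,F_k$ contribute to the left side of~\eqref{eq:score}. Among them
only $F_k$ involves $r$, through the term $r/s_k$. Hence
\[
\psi'(t-g(r))=a(t)+r\,b(t),
\]
where $a,b$ are $C^1$ and $b=\partial_lF_k/s_k\not\equiv0$. Differentiating in
$t$ and in $r$ gives
\[
\psi''(t-g(r))=a'(t)+r\,b'(t),\qquad -g'(r)\,\psi''(t-g(r))=b(t).
\]
If $b(t)\ne0$, the affine function $r\mapsto a'(t)+rb'(t)$ thus has no zero, and
so $b'(t)=0$. Therefore $(b^2)'\equiv0$, and $b$ is a nonzero constant. The
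second equation with $r=0$ now shows that $\psi''$ is constant.

Differentiating~\eqref{eq:score} in $x_l$, we see that
$\|\partial_lF\|^2+\langle F,\partial_l^2F\rangle$ is constant on $\R^p$. Fix
$x_1,\dots,x_l$ and let the other coordinates vary. Then $\partial_lF$,
$\partial_l^2F$ and $F_1,\dots,F_l$ do not change, while $(F_{l+1},\dots,F_p)$
runs through all of $\R^{p-l}$. Hence $\partial_l^2F_j=0$ for $j>l$. For
$j\le l$ this holds by triangularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
We show $\sigma\in\SPX$ by induction on $p$, the case $p=1$ being trivial. Let
$l$ be last in $\sigma$. Then $\eta_l$ is independent of $X_{-l}$, so by
Lemma~\ref{lem:sink} no pair $(l,j)$ lies in $\V$. By Theorem~\ref{thm:order} we
may move $l$ to the end of any ordering in $\SPX$. This gives a PLSEM for $\PX$
in which $l$ has no children. Delete the $l$th equation from this PLSEM and
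from~\eqref{eq:anm}. Both reduced systems generate the distribution of $X_{-l}$,
which by the induction hypothesis has a PLSEM ordered by $\sigma$. Appending the
deleted PLSEM equation yields a PLSEM for $\PX$ with causal ordering $\sigma$.

In this PLSEM, the conditional distribution of $X_j$ given the values $y$ of its
predecessors is $\mathcal N(h_j(y),\tilde s_j^2)$, with $h_j$ continuous and
$\tilde s_j>0$. By~\eqref{eq:anm} it is also the distribution of
$g_j(y)+\eta_j$, for Lebesgue-almost every $y$. So $\eta_j$ is Gaussian with
variance $\tilde s_j^2$, and $g_j+\EE[\eta_j]=h_j$ everywhere by continuity.
Finally, $(x_j-h_j)/\tilde s_j=(O_\sigma F)_j$ by Theorem~\ref{thm:func}.
\end{proof}

\end{document}
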